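# Capillary quermassintegral inequalities in the ball from an ordinary differential equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pan and Scheuer proved the full set of quermassintegral inequalities, with the equality case, for θ-horocap-convex capillary hypersurfaces in the unit ball. We give a short proof that needs no existence or regularity theory for partial differential equations. It also removes the horocap-convexity assumption: the result holds for every convex capillary hypersurface. We deform the hypersurface to a spherical cap by an explicit ODE. Monotonicity along the deformation comes from the mixed volumes of two auxiliary convex bodies.

## 1. Introduction

Let $B\subset\mathbb R^{n+1}$, $n\ge1$, be the closed unit ball. Fix $\theta\in(0,\pi/2]$ and put $c=\cos\theta$. A *convex θ-capillary hypersurface* is a $C^2$ embedded closed $n$-disc $\Sigma\subset B$ with a unit normal $\nu$ such that

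- $\Sigma\cap\mathbb S^n=\partial\Sigma$, and $\langle x,\nu\rangle=-c$ on $\partial\Sigma$;
- the principal curvatures $\kappa_i$, the eigenvalues of $d\nu$, are nonnegative.

Let $\widehat\Sigma\subset B$ be the closed region cut off by $\Sigma$ with outer normal $\nu$. Let $H_j$ be the normalized $j$-th elementary symmetric function of the $\kappa_i$. The capillary quermassintegrals of [SWX, WX] are $W_0=|\widehat\Sigma|$ and, for $0\le k\le n-1$,

$$
\begin{aligned}
(n+1)W_{k+1}={}&\int_\Sigma H_k\,dA-c\sin^k\!\theta\;W_k^{\mathbb S}\\
&-\sum_{l=0}^{k-1}\frac{(-1)^{k+l}}{n-l}\binom kl\big[(n-k)c^2+k-l\big]c^{k-1-l}\sin^l\!\theta\;W_l^{\mathbb S}.
\end{aligned}
$$

Here the $W_l^{\mathbb S}$ are the spherical quermassintegrals of the wetted region $\widehat\Sigma\cap\mathbb S^n$. They are linear combinations of its volume and the curvature integrals of $\partial\Sigma\subset\mathbb S^n$. The coefficients are chosen so that a smooth family of θ-capillary hypersurfaces with normal speed $f$ satisfies

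$$
\frac{d}{dt}W_j=\frac{n+1-j}{n+1}\int_{\Sigma_t}fH_j\,dA,\qquad 0\le j\le n; \tag{1}
$$

see [WX, Theorem 2.10]. For $j\le1$, which covers $n=1$, this is the usual first variation of volume and capillary energy.

The models are the spherical caps and the flat disc

$$
C_r=\{x\in B:|x-\sqrt{r^2+2rc+1}\,e|=r\},\qquad C_\infty=\{x\in B:\langle x,e\rangle=c\},
$$

where $e=e_{n+1}$. As $r$ increases, $C_r$ has normal speed $1+(r+c)(r^2+2rc+1)^{-1/2}\langle\nu,e\rangle>0$. So by (1), $\varphi_j(r)=W_j(C_r)$ is continuous and strictly increasing on $(0,\infty]$.

**Theorem.** *Every convex θ-capillary hypersurface $\Sigma$ satisfies*

$$
W_k(\Sigma)\ \ge\ \varphi_k\circ\varphi_{k-1}^{-1}\big(W_{k-1}(\Sigma)\big),\qquad 1\le k\le n.
$$

*For each $k$, equality holds if and only if $\Sigma$ is a rotation of some $C_r$, $0<r\le\infty$.*

The proof also shows that $W_{k-1}(\Sigma)$ lies in the range of $\varphi_{k-1}$. Iteration compares $W_k$ with every $W_l$, $l<k$.

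### Previous results

The comparisons of $W_n$ with the lower $W_l$ are due to Scheuer, Wang and Xia [SWX] for $\theta=\pi/2$, and to Weng and Xia [WX] for $\theta\le\pi/2$. See [HWYZ] for weakly convex hypersurfaces.

Pan and Scheuer [PS, Theorem 1.4] proved the Theorem for all $k$ under the additional assumption of *θ-horocap-convexity*. This means that, after a rotation,

$$
\langle x,e\rangle\ge c,\qquad (\langle x,e\rangle-c)\,\kappa_i\ge1+\langle\nu,e\rangle .
$$

They state that the convex case is open, even for $\theta=\pi/2$. To my knowledge, theirs is the only earlier proof of the full set in the ball. For closed hypersurfaces of the sphere and hyperbolic space, see the recent papers [LWZ, WZ].

The proof in [PS] rests on the convergence of a fully nonlinear parabolic flow with an oblique boundary condition. It uses a tensor maximum principle, curvature estimates, parabolic regularity, a Heintze–Karcher inequality and the case $k=n$ from [WX]. The non-strict case needs a second flow, and the equality case needs a further estimate.

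### What is new

We prove [PS, Theorem 1.4] in full without any of those tools, and we extend it to all convex hypersurfaces. The parabolic convergence theorem [PS, Theorem 1.3] is bypassed: we neither use nor reprove it.

Write $p=(p',p_{n+1})$ for points of $\mathbb R^{n+1}$, and set

$$
y=x_{n+1},\qquad w=\nu_{n+1},\qquad u=\langle x,\nu\rangle,
$$
$$
V=y+cw,\qquad U=yu-\tfrac12(1+|x|^2)\,w .
$$

The flows of [SWX, WX, PS] have normal speed $V/F(\kappa)-U$, where $F$ is a curvature function. We replace $1/F$ by a number $a(t)$ that is constant in space. The evolution becomes an ODE for $(x,\nu)$, and each principal curvature solves

$$
\dot\kappa=(y\kappa-w)(1-a\kappa).
$$

This equation gives both the preservation of convexity and the convergence to a cap (§4).

Monotonicity holds because the integrals $\int UH_j$ and $\int VH_j$ are Euclidean mixed volumes (§3). Xu [Xu] gave such an interpretation of weighted curvature integrals for closed hypersurfaces of hyperbolic space and the hemisphere, using an orthogonal projection. Proposition 3 is a capillary counterpart, based on a quadratic map that flattens $\mathbb S^n$. Its case $j=1$ is related to the weighted Minkowski inequalities of [Xia, G].

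### Standard facts used

Besides (1), we use three classical facts.

**(a) Tietze's theorem** [V]. A connected open set with a local supporting hyperplane at each boundary point is convex.

**(b) Newton's inequality.** If all $\kappa_i>0$ and $1\le j<n$, then $H_{j-1}H_{j+1}\le H_j^2$, with equality only when all $\kappa_i$ agree.

**(c) Mixed volumes** [S, §§5.1, 7.3]. Let $K,L\subset\mathbb R^{n+1}$ be convex bodies. The surface area measure of $K+\tau L$ is a polynomial $\sum_j\binom nj\tau^jS_j$ in $\tau\ge0$. For a convex body $A$ with support function $h_A$, the mixed volume $\mathcal V$ satisfies
$$
(n+1)\,\mathcal V(A,K[n-j],L[j])=\int h_A\,dS_j ,
$$
where brackets denote repetition. For convex bodies $A,A'$ and any list $\mathcal C$ of $n-1$ convex bodies, the Alexandrov–Fenchel inequality states
$$
\mathcal V(A,A',\mathcal C)^2\ge\mathcal V(A,A,\mathcal C)\,\mathcal V(A',A',\mathcal C). \tag{2}
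$$

We use no result about equality in (2). The appendix recalls a short linear-algebra proof of (2).

## 2. Choice of the axis

**Lemma 1.** *Let $\Sigma$ be a convex θ-capillary hypersurface that is not a flat disc. After a rotation, $y>c$ and $w<0$ on $\Sigma$. Moreover, $H_n>0$ at some point.*

*Proof.* The interior $\Omega$ of $\widehat\Sigma$ is convex by (a), and every tangent hyperplane of $\Sigma$ supports it.

We first show that $u\le-c$. Let $|p|\le c$. For $x\in\partial\Sigma$ we have $\langle p-x,\nu\rangle\ge0$, so the segment $[p,x]$ misses $\Omega$. Thus $p\notin\Omega$, and the central projection of $\Omega$ from $p$ to $\mathbb S^n$ is a connected set that misses $\partial\Sigma$. It meets the wetted region, so it lies in that region. By continuity, each $x\in\Sigma\setminus\partial\Sigma$ other than $p$ projects to a point $x+\lambda(x-p)\in\widehat\Sigma$ with $\lambda>0$. Hence $\langle x-p,\nu\rangle\le0$ on $\Sigma$. The choice $p=-c\nu(x)$ gives $u\le-c$.

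Since $0\notin\Omega$, the point $x_0$ of $\widehat\Sigma$ nearest to $0$ lies in $\Sigma\setminus\partial\Sigma$. Rotate so that $\nu(x_0)=-e$. Then $x_0=\rho e$ with $\rho=-u(x_0)\ge c$. Convexity gives

$$
y\ge\rho,\qquad \rho w\le u\le-c\qquad\text{on }\Sigma. \tag{3}
$$

If $\rho w=u$ at a point, its tangent hyperplane supports $\widehat\Sigma$ at $x_0$, so $\nu=-e$ at that point. If $\rho=c$, then (3) forces this everywhere, and $\Sigma$ is flat. So $\rho>c$. At a point with $w\ge0$, (3) would again force $\rho w=u$ and hence $w=-1$, which is absurd. So $w<0$.

Finally, suppose $y=\rho$ at some $x\in\partial\Sigma$. Then $[x_0,x)$ lies in $\Sigma\setminus\partial\Sigma$, and $\nu=-e$ along it. This gives $u(x)=-\rho\ne-c$, a contradiction. Thus $y$ attains its minimum only away from $\partial\Sigma$, and so does every nearby linear function. Hence the Gauss map covers a neighbourhood of $-e$. By the area formula, $H_n\not\equiv0$. ∎

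## 3. Two convex bodies

Let $M$ be a closed $n$-disc. Call a $C^1$ map $(x,\nu):M\to\mathbb R^{n+1}\times\mathbb S^n$ *admissible* if $x$ is an immersion with normal $\nu$ and

$$
\kappa_i>0,\quad y>c,\quad w<0\quad\text{on }M,\qquad\quad |x|=1,\quad u=-c\quad\text{on }\partial M.
$$

Since $\nu$ is $C^1$, the image is locally a $C^2$ hypersurface. We do not assume that it is embedded. Note that $V\ge y-c>0$. Define

$$
P=\Big(x',\frac{|x|^2-1}{2}\Big),\qquad N=(\nu',\,u+c),\qquad \xi=(y\nu'-wx',\,w).
$$

The capillary condition says exactly that $P_{n+1}=N_{n+1}=0$ on $\partial M$. Direct substitution gives

$$
\langle P,\xi\rangle=U,\qquad\langle N,\xi\rangle=V. \tag{4}
$$

We will see that $P$ and $N$ parametrize convex graphs with the common normal $\xi$.

**Lemma 2.** *Let $Q,\xi:M\to\mathbb R^{n+1}$ be $C^1$ maps. Suppose that $\langle dQ,\xi\rangle=0$, the form $\langle dQ,d\xi\rangle$ is positive definite, $\xi_{n+1}<0$, and $Q_{n+1}=0$ on $\partial M$. Then $Q$ is an embedding onto the graph of a uniformly convex function over a convex body in $\mathbb R^n$. In particular, $Q_{n+1}<0$ in the interior of $M$, the map $\xi/|\xi|$ is injective, and*

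$$
\operatorname{conv}Q(M)=\{p:\ p_{n+1}\le0,\ \ \langle p,\xi\rangle\le\langle Q,\xi\rangle\text{ at every point of }M\}. \tag{5}
$$

*Proof.* The differential of $Q'$ is invertible. In the local coordinates given by $Q'$, the function $q=Q_{n+1}$ has gradient $-\xi'/\xi_{n+1}$ and Hessian $\langle dQ,d\xi\rangle/|\xi_{n+1}|>0$. So $q<0$ in the interior $M^\circ$.

Call a path $\gamma:[0,1]\to M^\circ$ straight if $Q'\circ\gamma$ is affine. The endpoints of straight paths from a fixed point form an open set. This set is also closed in $M^\circ$. Indeed, $q$ is convex along straight paths. So paths whose endpoints converge in $M^\circ$ stay in a compact set $\{q\le-\varepsilon\}$. They have bounded speed, and a subsequence converges.

Thus any two interior points are joined by a straight path. It follows that $Q'$ is injective on $M^\circ$ with convex image. Its inverse has bounded derivative, so it is Lipschitz and extends continuously to the closure. Hence $Q'$ is injective on $M$.

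The boundary of $\operatorname{conv}Q(M)$ therefore consists of the graph $Q(M)$ and a facet in $\{p_{n+1}=0\}$. This gives (5). ∎

**Proposition 3.** *An admissible pair parametrizes an embedded convex θ-capillary hypersurface with $u\le-c$. There are positive numbers $v_0,\dots,v_{n+1}$ such that*

$$
\int UH_j\,dA=v_j,\qquad\int VH_j\,dA=v_{j+1}\qquad(0\le j\le n), \tag{6}
$$
$$
v_j^2\ge v_{j-1}v_{j+1}\qquad(1\le j\le n). \tag{7}
$$

*If equality holds in (7) for one $j$, the hypersurface is a spherical cap.*

*Proof.* At each point, define the linear map $JE=(E',\langle x,E\rangle)$. Then

$$
dP=J\,dx,\qquad dN=J\,d\nu,\qquad\det J=y,\qquad J^{T}\xi=y\nu .
$$

So $\xi$ is normal to both $P$ and $N$. Since $\xi=(\det J)J^{-T}\nu$, the area element of $P$ is $|\xi|\,dA$. Differentiating $J^T\xi=y\nu$ gives

$$
J^Td\xi=y\,d\nu-w\,dx+\nu\,dy.
$$

For $Q=\sigma P+\tau N$ and an orthonormal principal frame $E_i$, we obtain

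$$
dQ(E_i)=(\sigma+\tau\kappa_i)JE_i,\qquad
\langle dQ(E_i),d\xi(E_l)\rangle=(\sigma+\tau\kappa_i)(y\kappa_i-w)\,\delta_{il}. \tag{8}
$$

Hence Lemma 2 applies whenever $\sigma,\tau\ge0$ are not both zero. For $Q=P$ it shows that $x$ is injective and that $|x|<1$ in the interior. For $Q=N$ it gives $u\le-c$.

Put $K=\operatorname{conv}P(M)$ and $L=\operatorname{conv}N(M)$. By (4) and (5),

$$
h_K(\xi)=U,\qquad h_L(\xi)=V,\qquad h_K(e)=h_L(e)=0 .
$$

Moreover, $\operatorname{conv}(P+\tau N)(M)=K+\tau L$. The inclusion $\subset$ is clear, and $\supset$ follows from (5).

By (8), the curved part of $\partial(K+\tau L)$ has area element $|\xi|\prod_i(1+\tau\kappa_i)\,dA$. Comparing powers of $\tau$, we see that $S_j$ is the image of $|\xi|H_j\,dA$ under $\xi/|\xi|$, plus an atom at $e$. Now (c) gives (6) and (7), with

$$
v_j=(n+1)\,\mathcal V(K[n+1-j],L[j])>0 .
$$

*Equality.* Suppose $v_{j-1}/v_j=v_j/v_{j+1}=b$. Let $\mathcal C=(K[n-j],L[j-1])$, and let $A$ be any convex body. Apply (2) to the pairs $(K+\tau A,L)$ and $(K,L+\tau A)$. Both inequalities are equalities at $\tau=0$. Their right derivatives there give the two inequalities that make up

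$$
\mathcal V(A,K,\mathcal C)=b\,\mathcal V(A,L,\mathcal C).
$$

Differences of support functions are dense in $C(\mathbb S^n)$, so $S_{j-1}=bS_j$. Since $\xi/|\xi|$ is injective, $H_{j-1}=bH_j$ pointwise.

If $n=1$, this says $\kappa_1\equiv1/b$. For $n\ge2$ there are two cases.

- If $j\ge2$, Newton's inequality gives $H_{j-2}\le bH_{j-1}$. On the other hand, $V>0$ and $\int V(bH_{j-1}-H_{j-2})\,dA=bv_j-v_{j-1}=0$.
- If $j=1$, it gives $bH_2\le H_1$. Translate $K$ horizontally so that $0$ lies in the relative interior of its facet. This changes no mixed volume, keeps $h_K(e)=0$, and makes $h_K(\xi)>0$. Then $\int h_K(\xi)(H_1-bH_2)\,dA=v_1-bv_2=0$.

In both cases Newton's inequality is an equality everywhere, so all $\kappa_i\equiv1/b$. Thus $x-b\nu$ is constant, and the hypersurface is a spherical cap. ∎

## 4. The deformation

Let $\Sigma$ be non-flat and positioned as in Lemma 1. Fix $1\le k\le n$. Starting from the position and normal of $\Sigma$, we solve

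$$
\dot x=-yz+\Big(\frac{1+|x|^2}{2}+ac\Big)e,\qquad
\dot\nu=-wz+\langle z,\nu\rangle e,\qquad z=x-a\nu, \tag{9}
$$

with

$$
a=a(t)=\frac{\int VH_{k-1}\,dA}{\int VH_k\,dA}. \tag{10}
$$

For $|\nu|=1$ we have $\langle\dot x,\nu\rangle=aV-U$.

**Proposition 4.** *The solution exists for all $t\ge0$ and is admissible for $t>0$. As $t\to\infty$, it converges in $C^1$ to the position and normal of a spherical cap.*

*Proof.* **Step 1: local existence.** For an arbitrary pair $(x,\nu)\in C^1(\Sigma,\mathbb R^{2n+2})$, define $H_j\,dA$ in oriented coordinates $s$ by

$$
\det\big(\nu,\partial_1(x+\tau\nu),\dots,\partial_n(x+\tau\nu)\big)\,ds=\sum_j\binom nj\tau^jH_j\,dA .
$$

The two integrals in (10) are then continuous polynomials on this Banach space. Let $\mathcal O$ be the open set where both are positive, $x$ is an immersion, $y>c$ and $w<0$. It contains the initial pair by Lemma 1. The Picard–Lindelöf theorem gives a maximal solution in $\mathcal O$ on an interval $[0,T)$. It is smooth in $t$.

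**Step 2: admissibility.** Define the skew-symmetric map $RE=\langle z,E\rangle e-\langle e,E\rangle z$. Then $\dot\nu=R\nu$, so $|\nu|=1$ persists. Substitution in (9) gives

$$
\dot P=-y\,(P-aN),\qquad\dot N=-w\,(P-aN). \tag{11}
$$

Thus $(P_{n+1},N_{n+1})$ solves a homogeneous linear system and stays zero on $\partial\Sigma$. The capillary condition is preserved.

Fix a point of $\Sigma$ and an orthonormal principal frame $E_i$ there. Transport the frame by $\dot E_i=RE_i$. It stays orthonormal and perpendicular to $\nu$. The derivatives $(X,Y)$ of $(x,\nu)$ in a fixed direction satisfy the linearization of (9):

$$
\begin{aligned}
\dot X&=RX-y(X-aY)+a\langle X,\nu\rangle e,\\
\dot Y&=RY-w(X-aY)+\langle X-aY,\nu\rangle e .
\end{aligned}
$$

For the direction $E_i(0)$, this system is solved by $(X,Y)=(\alpha_iE_i,\beta_iE_i)$, where

$$
\dot\alpha_i=-y(\alpha_i-a\beta_i),\qquad\dot\beta_i=-w(\alpha_i-a\beta_i),\qquad\alpha_i(0)=1,\quad\beta_i(0)=\kappa_i(0).
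$$

Since $x$ is an immersion, $\alpha_i>0$. Thus $\nu$ remains the normal of $x$, the principal curvatures are $\kappa_i=\beta_i/\alpha_i$, and

$$
\dot\kappa_i=(y\kappa_i-w)(1-a\kappa_i),\qquad\frac{d}{dt}\log\alpha_i=-y(1-a\kappa_i). \tag{12}
$$

Whenever $\kappa_i=0$ we have $\dot\kappa_i=-w>0$. So $\kappa_i>0$ for $t>0$, and the pair is admissible. By Proposition 3, $|x|\le1$ and $u\le0$.

**Step 3: bounds.** Fix $t_0\in(0,T)$ and consider $t\ge t_0$. Let $\kappa_-(t)$ and $\kappa_+(t)$ be the smallest and largest principal curvature on the whole hypersurface. They are locally Lipschitz in $t$. Since $V>0$ and $\kappa_-H_{k-1}\le H_k\le\kappa_+H_{k-1}$, we have

$$
\kappa_-\le1/a\le\kappa_+ .
$$

By (12), $\kappa_+$ is nonincreasing and $\kappa_-$ is nondecreasing. Hence $a$ stays in an interval $[a_0,a_1]\subset(0,\infty)$.

Next, (9) gives

$$
\begin{aligned}
\dot y&=\tfrac12(1+|x|^2)-y^2+a(yw+c)\ \ge\ \tfrac12(1-y^2)-a_1(y-c),\\
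\dot w&=-wy+u-a(1-w^2)\ \le\ -w-a_0(1-w^2).
\end{aligned}
$$

The first bound is positive for $y$ near $c$, and the second is negative for $w$ near $0$. So $y\ge c+\delta$ and $w\le-\delta$ for a fixed $\delta>0$. In particular, $V\ge\delta$ and $y\kappa_i-w\ge\delta$.

Now (12) gives, for almost every $t$,

$$
\dot\kappa_+\le-a_0\delta\,(\kappa_+-1/a),\qquad\dot\kappa_-\ge a_0\delta\,(1/a-\kappa_-).
$$

Therefore $\kappa_+-\kappa_-$ is $O(e^{-a_0\delta t})$, and so is $1-a\kappa_i$. By (12), the $\alpha_i$ stay between two positive constants.

It follows that $(x,\nu)$ and its time derivative are bounded in $C^1$. If $T$ were finite, the solution would have a limit as $t\to T$, and our bounds would place this limit in $\mathcal O$. Hence $T=\infty$.

**Step 4: convergence.** The nested intervals $[\kappa_-,\kappa_+]$ shrink exponentially to a point $1/r>0$, so $a\to r$ exponentially. By (11), $Z=P-rN$ satisfies

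$$
\dot Z=-(y-rw)Z+O(|a-r|),\qquad y-rw\ge\delta .
$$

So $Z$ and $P-aN$ decay exponentially, uniformly on $\Sigma$. By (11), $P$ and $N$ converge uniformly. Since $y>0$ and $w<0$, so do $x$ and $\nu$.

The map $R$ depends only on $z'=(P-aN)'$, and linearly, so it also decays exponentially. Hence the $E_i$ converge uniformly. By (12), so do the $\alpha_i$ and $\kappa_i$. Thus $(x,\nu)$ converges in $C^1$ to an admissible pair with all $\kappa_i=1/r$. The limit is embedded by Proposition 3, so it is a spherical cap of radius $r$. ∎

## 5. Proof of the Theorem

Caps and flat discs give equality by definition. Let $\Sigma$ be non-flat, fix $k$, and let $\Sigma_t$ be the deformation of §4, with limit radius $r$.

The normal of $\partial\Sigma_t$ in $\mathbb S^n$ is $(\nu+cx)/\sin\theta$. So each $W_j$ is continuous under $C^1$ convergence of $(x,\nu)$, in particular as $t\to0$ and as $t\to\infty$.

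The normal speed is $aV-U$. For $t>0$, (1) and (6) give

$$
\frac{d}{dt}W_j(\Sigma_t)=\frac{n+1-j}{n+1}\,(av_{j+1}-v_j). \tag{13}
$$

If $\Sigma$ is smooth, the family is smooth and (1) applies directly. The $C^2$ case is justified below.

Since $a=v_k/v_{k+1}$, formulas (13) and (7) yield

$$
\frac{d}{dt}W_k=0,\qquad
\frac{d}{dt}W_{k-1}=\frac{n+2-k}{n+1}\cdot\frac{v_k^2-v_{k-1}v_{k+1}}{v_{k+1}}\ge0 .
$$

Therefore

$$
W_k(\Sigma)=\varphi_k(r),\qquad W_{k-1}(\Sigma)\le\varphi_{k-1}(r). \tag{14}
$$

Applied to each $k$, this shows that $W_j(\Sigma)$ lies in the range of $\varphi_j$ for $1\le j\le n$. The same holds for $j=0$, by (14) with $k=1$, because $W_0(\Sigma)>0=\varphi_0(0+)$. As the $\varphi_j$ are increasing, (14) proves the inequality.

**Equality.** If equality holds, then $W_{k-1}(\Sigma_t)$ is constant. So $v_k^2=v_{k-1}v_{k+1}$ for all $t>0$, and each such $\Sigma_t$ is a spherical cap by Proposition 3. Letting $t\to0$, we see that all principal curvatures of $\Sigma$ equal one constant. Since $\Sigma$ is not flat, it is a spherical cap.

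**Formula (13) for $C^2$ data.** Fix $0<t_0<t_1$. It suffices to approximate $\Sigma_{t_0}$ by smooth θ-capillary hypersurfaces, with $C^1$ convergence of $(x,\nu)$. Indeed, move the approximants by (9), using the same function $a(t)$. The computations in Step 2 do not use (10). By continuous dependence on initial data, the approximants are eventually admissible on $[t_0,t_1]$, and the integrated form of (13) passes to the limit.

To construct them, consider the parallel hypersurface $x+c\nu$ of $\Sigma_{t_0}$, which is embedded by convexity. Since $u\le-c$, it lies in the ball of radius $\sin\theta$. It meets the boundary sphere of that ball orthogonally, exactly along its own boundary. Together with its image under the inversion $I$ in this sphere, it forms a closed $C^2$ hypersurface. This holds because the even extension of a $C^2$ function with zero normal derivative is $C^2$.

Let $g_\varepsilon$ be a mollification of a $C^2$ defining function of this closed hypersurface. The nearby zero set of $g_\varepsilon+g_\varepsilon\circ I$ is smooth, $C^2$-close and $I$-invariant. So it too meets the sphere orthogonally. Its inner half, moved back by $-c\nu$, is the required approximant. ∎

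## Appendix. A proof of (2)

For the reader's convenience, we recall the argument of Shenfeld and van Handel [SvH]. It uses the elementary facts on polytopes in [S, §§2.4, 5.1].

We induct on the dimension $d$. For $d=2$, (2) follows by squaring the planar Brunn–Minkowski inequality. Let $d\ge3$ and write $\mathcal C=(C,\mathcal C')$. By approximation, we may assume that all bodies are simple polytopes with the same normal fan and with $0$ in the interior. Identify each with its vector of support numbers in $\mathbb R^m$. Mixed volumes extend multilinearly to $\mathbb R^m$, and

$$
\mathcal V(f,g,g',\mathcal C')=\frac1d\sum_if_i\,q_i(g,g'),
$$

where $q_i(g,g')$ is the mixed volume of the $i$-th facets of $g,g',\mathcal C'$. Put

$$
\mu_i=\frac{q_i(C,C)}{d\,C_i},\qquad(Tf)_i=\frac{C_i\,q_i(f,C)}{q_i(C,C)} .
$$

Then $\langle f,Tg\rangle_\mu=\mathcal V(f,g,\mathcal C)$, so $T$ is self-adjoint, and $TC=C$. The off-diagonal entries of $T$ are nonnegative, and positive for adjacent facets. By the Perron–Frobenius theorem, $1$ is the largest eigenvalue and is simple.

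By induction, $q_i(f,C)^2\ge q_i(f,f)\,q_i(C,C)$. This holds for every $f$, since adding a large multiple of $C$ makes $f$ a polytope and does not change the difference of the two sides. Hence

$$
\langle Tf,Tf\rangle_\mu\ge\frac1d\sum_iC_i\,q_i(f,f)=\langle f,Tf\rangle_\mu .
$$

Every eigenvalue thus satisfies $\lambda^2\ge\lambda$, so all eigenvalues other than $1$ are nonpositive. The form $\mathcal V(\cdot,\cdot,\mathcal C)$ has exactly one positive eigenvalue, and (2) is its reverse Cauchy–Schwarz inequality. ∎
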